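# A short proof of the discrete quantitative isocapacitary inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cicalese, Kreutz and Mansoor proved that an $N$-point subset of $\mathbb Z^d$ with nearly minimal capacity is close to a ball. We give a short proof that uses no discrete rearrangements and assumes no stability theorem for capacity. For the relative capacity, only classical tools are needed. For the absolute capacity, we also apply the quantitative isoperimetric inequality, once, to a single level set. The same argument removes the perimeter factor from the original estimate and extends the perimeter bound for minimizers to almost minimizers.

## 1. Introduction

### Setting

Let $d\ge3$. We write $B_s(z)$ for the open ball, $B_s=B_s(0)$, $B_\infty=\mathbb R^d$ and $\omega=|B_1|$. Put $r_N=(N/\omega)^{1/d}$. For finitely supported $u,g:\mathbb Z^d\to\mathbb R$, let

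$$
\mathcal E(u,g)=\sum_{\{i,j\}:\,|i-j|=1}(u(i)-u(j))(g(i)-g(j)),\qquad \mathcal E(u)=\mathcal E(u,u).
$$

For $X,D\subset\mathbb Z^d$ with $X$ finite, let

$$
\operatorname{Cap}_D(X)=\inf\{\mathcal E(u): u\ge1\text{ on }X,\ \operatorname{supp}u\text{ is a finite subset of }D\},
$$

with $\inf\emptyset=+\infty$. We consider sets with $\#X=N$ in two cases.

* **Absolute case:** $D=\mathbb Z^d$.
* **Relative case:** $R>0$ is fixed, $X\subset B_{RN^{1/d}}$, and $\mathbb Z^d\cap B_{RN^{1/d}-1}\subset D\subset B_{RN^{1/d}}$.

The freedom in $D$ covers both versions of the boundary condition in [CKM]: $u$ vanishes outside the ball, or at both ends of every edge leaving it.

For $\alpha\ge0$, call $X$ an **$\alpha$-minimizer** if

$$
N^{\frac{2-d}{d}}\operatorname{Cap}_D(X)\le \inf_{\#Y=N}N^{\frac{2-d}{d}}\operatorname{Cap}_D(Y)+\alpha .
$$

Counting each edge twice in $\mathcal E$ would only change $\alpha$ by a factor of $2$. Let $P(X)$ be the number of edges joining $X$ to its complement, and put $P_N(X)=N^{(1-d)/d}P(X)$.

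Throughout, $C$ denotes positive constants depending only on $d$ and, in the relative case, on $R$.

### Known results

The main theorem of Cicalese, Kreutz and Mansoor [CKM, Theorem 4.1] states that, for bounded $\alpha$, every $\alpha$-minimizer satisfies

$$
\#\big(X\,\Delta\,(\mathbb Z^d\cap B_{r_N}(z))\big)\le CN\big(\alpha^{1/2}+N^{-1/(2d)}P_N(X)^{1/2}\big) \tag{1}
$$

for some $z\in\mathbb Z^d$, with $z=0$ in the relative case. Their proof is the only one I know of. It follows the discrete-to-continuum strategy of [CL] and has two parts.

1. The problem is transferred to $\mathbb R^d$ using the Kuhn triangulation. The relative case also needs a non-concentration lemma near the outer sphere and a volume-correcting bi-Lipschitz map.
2. The sharp quantitative isocapacitary inequality of De Philippis, Marini and Mukoseeva [DMM, M] is applied. Its proof uses a selection principle, free boundary regularity and a second variation computation.

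To deduce the rate $N^{1-1/(2d)}$ for exact minimizers, they also prove that these satisfy $P_N(X)\le C$ [CKM, Proposition 5.4]. This takes their Section 5, which develops discrete rearrangements and a diameter estimate.

More direct methods have recently appeared for related continuum problems. Guerra, Machado and Ramos [GMR] proved sharp stability for torsion by following the asymmetry from one level set to another. They use the fact that the energy deficit controls both the isoperimetric deficits of the level sets and the oscillation of the gradient's length on them. The method was adapted to fractional torsion in [GNR] and to fractional capacity by Wang and Liu [WL].

### What is new

**Theorem 1.** *In either case, let $N\ge1$, $\alpha\ge0$, and let $X$ be an $\alpha$-minimizer. Then there is $z\in\mathbb Z^d$, with $z=0$ in the relative case, such that*

$$
\#\big(X\,\Delta\,(\mathbb Z^d\cap B_{r_N}(z))\big)\le CN\big(\alpha+N^{-1/d}\big)^{1/2}. \tag{2}
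$$

*Moreover,*

$$
P(X)\le CN\big(\alpha+N^{-1/d}\big). \tag{3}
$$

The number $P(X)$ is the perimeter of $X+[0,1]^d$, so the isoperimetric inequality gives $P_N(X)\ge d\omega^{1/d}$. Hence (2) implies (1) in full. Taking $\alpha=0$ in (2) and (3) gives the rate $N^{1-1/(2d)}$ and the perimeter bound of [CKM]. Their auxiliary convexity and diameter results are neither used nor reproved here.

The main contribution is the proof, which rests on two devices.

* **Taking a maximum (Section 3).** We prove the required continuum estimate by completing one square and applying the classical isoperimetric inequality to the level sets of $\max(v,v^*)$, where $v^*$ is the symmetrization of $v$. The idea of propagating information from a good level comes from [GMR], and our Step 3 is an integrated counterpart of the one-sided estimate in [WL, Lemma 4.1]. Our version needs no equation for $v$, no regular level surfaces and no differentiation of the asymmetry.
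* **Truncating the lattice potential (Section 4).** We cut the potential at a height of order $N^{-1/d}$ below its maximum. Conservation of current bounds the volume lost in passing to $\mathbb R^d$ by $CN^{1-1/d}$, whatever the perimeter of $X$. This replaces the discrete rearrangement theory.

## 2. Tools

We use the Sobolev inequality and three classical facts [Ma, B]. Here $\operatorname{Per}$ denotes perimeter in $\mathbb R^d$, and $f\ge0$ is Lipschitz with compact support.

* **Coarea formula.** For Borel $\psi\ge0$,
$$\int\psi(f)|\nabla f|\,dx=\int_0^\infty\psi(t)\operatorname{Per}(\{f>t\})\,dt.$$
* **Pólya–Szegő inequality.** The symmetric decreasing rearrangement $f^*$ is Lipschitz, has the same distribution as $f$, and satisfies $\int|\nabla f^*|^2\le\int|\nabla f|^2$.
* **Isoperimetric inequality.** If $0<|E|<\infty$ and $E^*$ is the centred ball of volume $|E|$, then $\operatorname{Per}(E)\ge\operatorname{Per}(E^*)$.

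In the absolute case only, we also use the quantitative isoperimetric inequality of Fusco, Maggi and Pratelli [FMP1]:

$$
\min_{y\in\mathbb R^d}|E\,\Delta\,(y+E^*)|\le C_d\,|E|\left(\frac{\operatorname{Per}(E)}{\operatorname{Per}(E^*)}-1\right)^{1/2}. \tag{4}
$$

Inequality (4) concerns perimeter alone. Its earlier application to capacity in [FMP2] gave the fourth root of the deficit, whereas Theorem 1 needs the square root. The next section obtains the square root.

## 3. The continuum estimate

Fix $1<\Lambda\le\infty$. In this section constants depend only on $d$ and $\Lambda$. Define the signed integral $\rho$ and the constant $c$ by

$$
\rho(a,b)=\int_a^b\frac{ds}{d\omega s^{d-1}},\qquad c=\frac1{\rho(1,\Lambda)}.
$$

Thus $c$ is the capacity of $B_1$ in $B_\Lambda$.

**Proposition 2.** *There is $\delta_0=\delta_0(d,\Lambda)\in(0,1)$ with the following property. Let $v:\mathbb R^d\to[0,1]$ be Lipschitz, compactly supported, and zero outside $B_\Lambda$. Put $K=\{v=1\}$. Suppose that, for some $0<\delta\le\delta_0$,*

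$$
|K|\ge\omega-\delta,\qquad \int|\nabla v|^2\le c+\delta .
$$

*Then $|K|\le\omega+C\delta$, and $|K\setminus B_1(y)|\le C\sqrt\delta$ for some $y\in\mathbb R^d$. If $\Lambda<\infty$, one can take $y=0$.*

**Proof.** Write $\{v^*=1\}=\overline{B_a}$ and $\{v^*>0\}=B_b$. Then $1-C\delta\le a\le b\le\Lambda$. For $0<t<1$, put

$$
p(t)=\operatorname{Per}(\{v^*\ge t\})>0.
$$

For all but countably many $t$, this is the perimeter of a ball of volume $|\{v>t\}|$.

*Step 1: completing a square.* If $0<v^*(x)<1$, the centred ball $\{v^*\ge v^*(x)\}$ contains $x$, so $p(v^*(x))\ge d\omega|x|^{d-1}$. By equimeasurability, for both $f=v$ and $f=v^*$,

$$
\int_{\{0<f<1\}}\frac{dx}{p(f)^2}\le\int_{B_b\setminus B_a}\frac{dx}{(d\omega|x|^{d-1})^2}=\rho(a,b)=\frac1c-\rho(1,a)-\rho(b,\Lambda).
$$

Both functions also satisfy $\int|\nabla f|^2\le c+\delta$. Expanding the square below and applying the coarea formula to the cross term, we get

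$$
\begin{aligned}
&\int_{\{0<f<1\}}\Big(|\nabla f|-\frac c{p(f)}\Big)^2dx
+2c\int_0^1\Big(\frac{\operatorname{Per}(\{f>t\})}{p(t)}-1\Big)dt\\
&\qquad+c^2\rho(1,a)+c^2\rho(b,\Lambda)\ \le\ (c+\delta)-2c+c\ =\ \delta .
\end{aligned} \tag{5}
$$

The first and fourth terms on the left are nonnegative. So is the second integrand, for almost every $t$, by the isoperimetric inequality. The third term is at least $-C\delta$, because $a\ge1-C\delta$. Hence **each of the four terms is at most $C\delta$**.

For $\delta_0$ small, the bound on $\rho(1,a)$ gives $a\le1+C\delta$. In particular, $|K|\le\omega+C\delta$.

*Step 2: one good level.* We find $\tau\in[0,1)$ such that, after translating $v$ if $\Lambda=\infty$,

$$
|\{v>\tau\}|\le C,\qquad |\{v>\tau\}\setminus\{v^*>\tau\}|\le C\sqrt\delta. \tag{6}
$$

If $\Lambda<\infty$, take $\tau=0$. The bound on $\rho(b,\Lambda)$ gives $\Lambda-b\le C\delta$. Since $\{v>0\}\subset B_\Lambda$, (6) follows.

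If $\Lambda=\infty$, the bound on the second term of (5) gives a level $\tau\in(\frac12,1)$ with

$$
\operatorname{Per}(\{v>\tau\})\le(1+C\delta)\operatorname{Per}(\{v^*>\tau\}).
$$

The Sobolev inequality gives $|\{v>\tau\}|\le\int(2v)^{2d/(d-2)}\le C$. Now (4) gives (6) after a translation of $v$, which affects neither $v^*$ nor (5).

*Step 3: from the good level to $K$.* Let $w=\max(v,v^*)$. At almost every point, $(w,\nabla w)$ equals $(v,\nabla v)$ or $(v^*,\nabla v^*)$. So the first term of (5) is at most $C\delta$ for $f=w$ too.

For $f\in\{w,v^*\}$, put $S_f=\{\tau<f<1\}$. By (6), $|S_f|\le C$ and $p\le C$ on $(\tau,1)$. The coarea formula and the Cauchy–Schwarz inequality give

$$
\left|\int_\tau^1p(t)\operatorname{Per}(\{f>t\})\,dt-c|S_f|\right|
=\left|\int_{S_f}p(f)\Big(|\nabla f|-\frac c{p(f)}\Big)dx\right|\le C\sqrt\delta. \tag{7}
$$

The set $\{w>t\}$ contains the ball $\{v^*>t\}$. By the isoperimetric inequality, its perimeter is at least that of this ball. Comparing (7) for $w$ and for $v^*$, we obtain

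$$
-C\sqrt\delta\le|S_w|-|S_{v^*}|=|\{v>\tau\}\setminus\{v^*>\tau\}|-|K\setminus B_a|.
$$

The equality holds because $\{w>\tau\}=\{v>\tau\}\cup\{v^*>\tau\}$ and $\{w=1\}=K\cup\overline{B_a}$. By (6), $|K\setminus B_a|\le C\sqrt\delta$. Since $a\le1+C\delta$, the proposition follows. ∎

## 4. Two lattice lemmas

From now on write $r=r_N$. Put $\Lambda=\infty$ in the absolute case. In the relative case put $\Lambda=R\omega^{1/d}$, so that $RN^{1/d}=\Lambda r$.

**Lemma 3 (a competitor).** *If $\Lambda>1$ and $r\ge C$, there is a set $Y$ with $\#Y=N$ and $\operatorname{Cap}_D(Y)\le r^{d-2}(c+C/r)$.*

**Proof.** Let $s=r+2\sqrt d$. Let $S=\Lambda r-2\sqrt d$ if $\Lambda<\infty$, and $S=r^2$ otherwise. Define $\varphi(x)$ to be $1$ on $B_s$, zero outside $B_S$, and $\rho(|x|,S)/\rho(s,S)$ in between. Then

$$
\int|\nabla\varphi|^2=\frac1{\rho(s,S)}=\frac{r^{d-2}}{\rho(s/r,S/r)}\le r^{d-2}(c+C/r).
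$$

For $y\in[0,1]^d$, put $u_y(i)=\varphi(i+y)$. We have

$$
\int_{[0,1]^d}\mathcal E(u_y)\,dy=\sum_{k=1}^d\int_{\mathbb R^d}|\varphi(x+e_k)-\varphi(x)|^2dx\le\int|\nabla\varphi|^2,
$$

so some $u_y$ has energy at most $r^{d-2}(c+C/r)$. It has finite support in $D$ and equals $1$ on $\mathbb Z^d\cap B_{r+\sqrt d}$. This set has at least $N$ points, because the unit cubes centred at its points cover $B_r$. Let $Y$ consist of any $N$ of them. ∎

Call the cubes $i+[0,1]^d$, $i\in\mathbb Z^d$, *cells*. Let

$$
\widetilde X=X+[-1,1]^d,
$$

the union of the cells that have a vertex in $X$.

**Lemma 4 (passing to $\mathbb R^d$).** *Suppose that $\operatorname{Cap}_D(X)<M<\infty$ and $0<h<1$. There is a compactly supported Lipschitz function $V:\mathbb R^d\to[0,1]$, vanishing outside $D+[-1,1]^d$, such that*

$$
\int|\nabla V|^2\le\frac M{(1-h)^2},\qquad |\widetilde X\setminus\{V=1\}|\le d\,2^{d-1}\frac Mh .
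$$

**Proof.** Choose a finite $F\subset D$ with $\operatorname{Cap}_F(X)<M$. Truncation to $[0,1]$ does not increase energy. So, by compactness, $\operatorname{Cap}_F(X)$ is attained by some $u$ with $0\le u\le1$ and $u=1$ on $X$.

Put $g=(u-1+h)_+$. The function $g-hu$ vanishes on $X$ and outside $F$, so minimality gives $\mathcal E(u,g-hu)=0$. (This is the usual conservation of current.) Since $g$ is a nondecreasing $1$-Lipschitz function of $u$, an edge-by-edge comparison gives

$$
\mathcal E(g)\le\mathcal E(u,g)=h\,\mathcal E(u)\le hM. \tag{8}
$$

Call a cell *bad* if it has a vertex in $X$ and a vertex where $u<1-h$. In a bad cell, $g$ falls from $h$ to $0$ along a path of at most $d$ edges. These edges contribute at least $h^2/d$ to $\mathcal E(g)$. Each edge lies in $2^{d-1}$ cells, so by (8) there are at most $d\,2^{d-1}M/h$ bad cells.

Let $\hat u$ be the multilinear interpolation of $u$. On each cell, $\hat u$ is a convex combination of the values of $u$ at the vertices. Likewise, $\partial_k\hat u$ is a convex combination of the increments of $u$ along the $2^{d-1}$ edges parallel to $e_k$, and each weight has integral $2^{1-d}$ over the cell. Jensen's inequality, summed over $k$ and over all cells, gives $\int|\nabla\hat u|^2\le\mathcal E(u)$.

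Take $V=\min\{1,\hat u/(1-h)\}$. It has the stated support and energy, and it equals $1$ on every cell of $\widetilde X$ that is not bad. ∎

## 5. Proof of Theorem 1

Put $\varepsilon=\alpha+1/r$. Since $r\ge\omega^{-1/d}$, we have $1/r\le C\sqrt\varepsilon$. Also, changing the radius of $B_r$ by a bounded amount changes its volume by at most $CN/r$. We first show that

$$
|\widetilde X|\le N+CN\varepsilon,\qquad |\widetilde X\setminus B_r(z)|\le CN\sqrt\varepsilon \tag{9}
$$

for some $z\in\mathbb Z^d$, with $z=0$ in the relative case.

**Proof of (9).** If $\Lambda\le1$, then $\widetilde X\subset B_{r+\sqrt d}$ and (9) is immediate. If $\varepsilon$ exceeds a fixed positive constant, (9) follows from $|\widetilde X|\le2^dN$. So assume that $\Lambda>1$ and that $\varepsilon$ is small in terms of $d$ and $\Lambda$. In particular, $r$ is large.

By Lemma 3 and $\alpha$-minimality,

$$
\operatorname{Cap}_D(X)<M:=r^{d-2}(c+C\varepsilon).
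$$

Let $V$ be given by Lemma 4 with $h=1/r$. Then

$$
|\widetilde X\setminus\{V=1\}|\le Cr^{d-1}\le CN\varepsilon. \tag{10}
$$

Put $\ell=r+\sqrt d$ and $v(x)=V(\ell x)$. In the relative case $v$ vanishes outside $B_\Lambda$, because $\Lambda r+\sqrt d\le\Lambda\ell$. Since $|\widetilde X|\ge N=\omega r^d$, we have

$$
|\{v=1\}|\ge\frac{N(1-C\varepsilon)}{\ell^{d}}\ge\omega-C\varepsilon,\qquad
\int|\nabla v|^2\le\frac{\ell^{2-d}M}{(1-1/r)^2}\le c+C\varepsilon .
$$

Apply Proposition 2 with $\delta=C\varepsilon$ and scale back. This gives $y\in\mathbb R^d$, with $y=0$ in the relative case, such that

$$
|\{V=1\}|\le N+CN\varepsilon,\qquad |\{V=1\}\setminus B_\ell(y)|\le CN\sqrt\varepsilon .
$$

Let $z$ be a lattice point nearest to $y$. Then $B_\ell(y)\subset B_{r+2\sqrt d}(z)$, so these bounds and (10) give (9).

It remains to count lattice points. We use the cubes $Q_j=j+[-\frac12,\frac12]^d$, $j\in\mathbb Z^d$, which have disjoint interiors.

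**Proof of (2).** Let $Z=\mathbb Z^d\cap B_r(z)$. Then $\#Z\le|B_{r+\sqrt d}|\le N+CN/r$. For $j\in X\setminus Z$, the cube $Q_j$ lies in $\widetilde X$ and has distance at least $r-\sqrt d$ from $z$. By (9),

$$
\#(X\setminus Z)\le|\widetilde X\setminus B_r(z)|+CN/r\le CN\sqrt\varepsilon .
$$

Therefore $\#(X\Delta Z)=2\,\#(X\setminus Z)+\#Z-N\le CN\sqrt\varepsilon$, which is (2).

**Proof of (3).** The set $\widetilde X$ contains $Q_j$ if $j\in X$. It contains at least half of $Q_j$ if $j\notin X$ has a neighbour in $X$. There are at least $P(X)/(2d)$ points of the second kind, so

$$
N+\frac{P(X)}{4d}\le|\widetilde X|\le N+CN\varepsilon .
$$

This is (3), and Theorem 1 is proved. ∎
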